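# A short proof of the central limit theorem for adaptive MCMC with subgeometric kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atchadé and Fort proved a central limit theorem for adaptive Markov chain Monte Carlo driven by polynomially ergodic kernels. We give a short proof that uses only classical martingale theorems. We truncate the Poisson series at lag $\sqrt k$ at time $k$, which gives a one-step identity. Summing the identity gives the martingale approximation, and summing its square gives the asymptotic variance. The proof also shows that one hypothesis of Atchadé and Fort, a law of large numbers for the squared resolvent, can be omitted.

## 1. The theorem

### 1.1 Setting

Let $\Theta\subset\mathbb R^d$ be open. Let $(P_\theta)_{\theta\in\Theta}$ be a jointly measurable family of Markov kernels on a measurable space $\mathsf X$, with a common invariant probability $\pi$. Fix a measurable $V:\mathsf X\to[1,\infty)$ and put
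$$
|u|_a=\sup_x\frac{|u(x)|}{V(x)^a},\qquad
D_a(\theta,\theta')=\sup_{|u|_a\le1}|P_\theta u-P_{\theta'}u|_a .
$$
Fix numbers
$$
0<\alpha<\tfrac12,\quad 0\le\beta<\tfrac12-\alpha,\quad \kappa>1,\quad 0<\delta<1,
\quad\text{with}\quad 2\beta+\alpha(\kappa+\delta)<1-\alpha,
$$
and a measurable function $f$ with $|f|_\beta<\infty$ and $\pi(f)=0$.

Let $(X_k,\theta_k)_{k\ge0}$ be adapted to a filtration $(\mathcal F_k)$. We use four hypotheses.

**(E) Polynomial ergodicity.** For every compact $K\subset\Theta$ there are $b,c>0$ such that
$$
P_\theta V\le V-cV^{1-\alpha}+b\qquad(\theta\in K).\tag{1}
$$
Moreover, for all $a,t\ge0$ with $a+\alpha t\le1-\alpha$ there is $C=C(K,a,t)$ such that
$$
|P_\theta^ju-\pi(u)|_{a+\alpha t}\le C(j+1)^{-t}|u|_a\qquad(\theta\in K,\ j\ge0).\tag{2}
$$
In particular, $\pi(V^{1-\alpha})<\infty$.

**(C) Convergence.** There is a $\Theta$-valued random variable $\theta_\star$ such that, almost surely, $(\theta_k)$ stays in a path-dependent compact set and $D_a(\theta_k,\theta_\star)\to0$ for all $a\in[0,1-\alpha]$.

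**(M) Transitions.** There are events $G_k\in\mathcal F_k$, of which almost surely all but finitely many occur, such that
$$
\mathbb P(X_{k+1}\in\cdot\mid\mathcal F_k)=P_{\theta_k}(X_k,\cdot)\quad\text{on }G_k .
$$

**(D) Diminishing adaptation.** Almost surely,
$$
\sum_{k\ge1}k^{-\delta/2}\,D_{\beta+\alpha\delta}(\theta_k,\theta_{k-1})\,V(X_k)^{\beta+\alpha(\kappa+\delta)}<\infty .
$$

By (2), the following are well defined and finite for every $\theta$:
$$
g_\theta=\sum_{j\ge0}P_\theta^jf,\qquad \sigma^2(\theta)=\pi(2fg_\theta-f^2).
$$

**Theorem 1.** *Assume (E), (C), (M) and (D). Then $\sigma^2(\theta_\star)\ge0$ almost surely, and for every event $A$ and every $z\in\mathbb R$,*
$$
\mathbb E\Big[\mathbf 1_A\exp\Big(\frac{iz}{\sqrt n}\sum_{k=1}^nf(X_k)\Big)\Big]
\longrightarrow
\mathbb E\Big[\mathbf 1_A\exp\Big(-\frac{z^2}2\sigma^2(\theta_\star)\Big)\Big].\tag{3}
$$

### 1.2 The theorem of Atchadé and Fort

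The sampler of Atchadé and Fort [AF] is specified by:

- kernels $\bar R_0,\bar R_1,\dots$ on $\mathsf X\times\Theta$ whose $\mathsf X$-marginal at $(x,\theta)$ is $P_\theta(x,\cdot)$;
- compact sets $K_0\subset K_1\subset\cdots\subset\Theta$;
- a measurable re-projection map $\Pi$ from $\mathsf X\times\Theta$ into a subset $\mathsf X_0\times\Theta_0$.

It proceeds in runs $l=0,1,\dots$. Run $l$ starts at time $T_l$, where $T_0=0$, from the point $\Pi(X_{T_l},\theta_{T_l})$. It applies $\bar R_l,\bar R_{l+1},\dots$ until the first time $T_{l+1}>T_l$ at which the parameter lies outside $K_l$.

Write $\mathbb E^{(l)}_{x,\theta}$ for expectation with respect to the chain $(\tilde X_k,\tilde\theta_k)$ that starts at $(x,\theta)$ and applies $\bar R_l,\bar R_{l+1},\dots$ without restarts. Let $\tau_l=\inf\{k\ge1:\tilde\theta_k\notin K_l\}$. The diminishing adaptation condition of [AF] is that, for some $\rho\in(\frac12,\frac1{2-\delta}]$,
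$$
\mathbb E^{(l)}_{x,\theta}\sum_{1\le k<\tau_l}k^{-1+\rho(2-\delta)}
D_a(\tilde\theta_k,\tilde\theta_{k-1})\,V(\tilde X_k)^{2\beta+\alpha(\kappa+\delta)}<\infty\tag{4}
$$
for all $l\ge0$, $(x,\theta)\in\mathsf X_0\times\Theta_0$ and $a\in[0,1-\alpha]$.

**Corollary 2.** *Suppose this sampler almost surely restarts finitely often and satisfies (E), (C) and (4). Then the conclusion of Theorem 1 holds.*

The main theorem of [AF], their Theorem 2.3, is the case $A=\Omega$ of Corollary 2 under the **additional** hypothesis
$$
\frac1n\sum_{k=1}^n\big(g_{n,\theta_{k-1}}^2-P_{\theta_{k-1}}g_{n,\theta_{k-1}}^2\big)(X_k)\to0
\quad\text{in probability}.\tag{$*$}
$$
Here $g_{n,\theta}=\sum_{j\ge0}(1-a_n)^{j+1}P_\theta^jf$ is a resolvent, with $a_n\propto n^{-\rho}$.

In the notation of [AF], (E) is contained in A1, finiteness of the number of restarts is A2, and (C) is A3. They introduce A3 as a strengthening of A2 and use A2 in their proof, so we list A2 explicitly. It follows from (C) when the interiors of the $K_l$ cover $\Theta$. In general it is needed, since otherwise the sampler could restart from the same point at every step.

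### 1.3 Previous work and what is new

For geometrically ergodic kernels, adaptive central limit theorems are due to Andrieu and Moulines [AM], Saksman and Vihola [SV], and Fort, Moulines, Priouret and Vandekerkhove [FMPV]. Laitinen and Vihola [LV] give an accessible proof for uniformly ergodic kernels and bounded $f$. Chimisov, Łatuszyński and Roberts [CLR, Theorem 3] treat polynomial drift, for increasingly rare adaptation and, in our notation, $\alpha<1/3$.

The only proof I know in the generality of §1.2 is that of [AF]. It develops resolvent estimates and constructs a triangular martingale array. It then splits the conditional variance into a limit and six error terms, and checks a Lindeberg condition. One of the six terms is handled by assuming $(*)$.

The obstacle is that the drift controls averages of $V^{1-\alpha}$, while the available bound on $g_\theta^2$ is slightly worse than $V^{2(\beta+\alpha)}$. For this reason [AF] derive $(*)$ from the drift only when $\alpha<1/3$. For stationary homogeneous chains it is known that only the martingale increments, and not the Poisson solution itself, need be square integrable; see [MW] and the recent characterization in [BRZ].

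This paper makes two contributions.

1. **A shorter proof.** It consists of three short lemmas and one localization. There is no resolvent, the martingale increments do not depend on $n$, and no conditional variance is computed. The main new step is Lemma 5, which obtains the quadratic variation from a pathwise identity and a stopping time. It needs a bound on the *maximum* of the squared approximate Poisson solution along the path, and no bound on its average.
2. **A stronger statement.** Hypothesis $(*)$ is removed in the whole range $\alpha+\beta<1/2$. Condition (4) is weakened to the pathwise condition (D), and the convergence is stable.

Several ingredients are borrowed. The decomposition (7) below is that of [AM] and [LV]. Truncated Poisson series are classical in martingale approximation; see [MW]. The perturbation estimate with two exponents $\kappa,\delta$ is a finite-sum version of one in [AF]. The use of the last restart comes from [AMP], and (10) is a discrete Itô formula. All of these are proved below in the form needed.

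### 1.4 Tools

Besides Kronecker's lemma and the maximal inequality for nonnegative supermartingales, we use two facts about martingale differences $(H_k)$.

- **The von Bahr–Esseen inequality** [BE]. For $1\le q\le2$, we have $\mathbb E|\sum_{k\le n}H_k|^q\le2\sum_{k\le n}\mathbb E|H_k|^q$.
- **The martingale central limit theorem** [HH, Theorem 3.2]. Suppose that $\mathbb E\max_{k\le n}H_k^2=o(n)$ and that $n^{-1}\sum_{k\le n}H_k^2$ converges in probability to a finite random variable $\eta^2$. Then, for every event $A$ and real $z$,
$$
\mathbb E\big[\mathbf 1_A\,e^{izn^{-1/2}\sum_{k\le n}H_k}\big]\to\mathbb E\big[\mathbf 1_A\,e^{-z^2\eta^2/2}\big].
$$

## 2. Proof in the uniform case

In this section we assume also that *all $\theta_k$ lie in one deterministic compact set, $G_k=\Omega$ for all $k$, and $\mathbb EV(X_0)<\infty$.* Section 3 removes these assumptions.

Write $P_k=P_{\theta_k}$ and $V_k=V(X_k)$. Constants $C$ are deterministic and may change from line to line. Put
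$$
p=\beta+\alpha\delta,\qquad r=\beta+\alpha\kappa,\qquad s=p+r<1-\alpha .
$$
Decreasing $\kappa$ towards $1$ preserves the hypotheses. We may therefore assume $\kappa<2$ and $r<1/2$.

### 2.1 Preliminaries

**Moments.** For $n\ge1$ and fixed $0\le a<1$,
$$
\sum_{k=0}^n\mathbb EV_k^{1-\alpha}\le Cn,\qquad
\mathbb E\max_{k\le n}V_k^a\le Cn^a.\tag{5}
$$
The first bound follows by taking expectations in (1) and summing. For the second, note that $V_k+b(n-k)$, $0\le k\le n$, is a nonnegative supermartingale. Hence $\mathbb P(\max_{k\le n}V_k>\lambda)\le Cn/\lambda$, and we integrate this against $a\lambda^{a-1}d\lambda$ over $\lambda>n$.

**Convergent sequences of functions.** Consider random functions $u_k$ on $\mathsf X$, where $u_k$ is jointly measurable with respect to $\mathcal F_k$ and the variable $x$. Call $(u_k)$ *$a$-convergent* if $\sup_k|u_k|_a\le C$ and $u_k$ converges almost surely in $|\cdot|_a$ to a random function $u$.

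If $a\le1-\alpha$ and $(u_k)$ is $a$-convergent, then so is $(P_ku_k)$, with limit $P_{\theta_\star}u$. Indeed, Jensen's inequality and (1) give $P_kV^a\le(1+b)V^a$, and so by (C),
$$
|P_ku_k-P_{\theta_\star}u|_a\le(1+b)|u_k-u|_a+D_a(\theta_k,\theta_\star)|u|_a\to0 .
$$

**The one-step identity.** To such a sequence attach the random variables
$$
Y_k=u_k(X_k),\quad U_k=P_ku_k(X_k),\quad
H_k=u_{k-1}(X_k)-U_{k-1},\quad R_k=(u_k-u_{k-1})(X_k).
$$
Then $|Y_k|,|U_k|,|R_k|\le CV_k^a$. By (M), the $H_k$ are martingale differences, and $|H_k|\le C(V_{k-1}^a+V_k^a)$. By definition,
$$
U_{k-1}+H_k=Y_k-R_k.\tag{6}
$$
Summing gives
$$
\sum_{k=1}^n(u_k-P_ku_k)(X_k)=\sum_{k=1}^nH_k+\sum_{k=1}^nR_k+U_0-U_n.\tag{7}
$$

### 2.2 A law of large numbers

**Lemma 3.** *If $(\varphi_k)$ is $s$-convergent with limit $\varphi$, then $n^{-1}\sum_{k=1}^n\varphi_k(X_k)\to\pi(\varphi)$ in probability.*

*Proof.* Fix $m\ge1$ and apply (7) to the $s$-convergent sequence $u_k=\sum_{0\le j<m}P_k^j\varphi_k$. We check that the right side of (7) is $o_P(n)$.

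Choose $q\in(1,2]$ with $qs\le1-\alpha$. The von Bahr–Esseen inequality and (5) give $\sum_{k\le n}H_k=O_P(n^{1/q})$. Also $U_0-U_n=O_P(n^s)$ by (5). Finally, $e_k=|R_k|/V_k^s$ is bounded and tends to zero almost surely, so
$$
\sum_{k\le n}|R_k|\le C\sum_{k\le\sqrt n}V_k^s+\Big(\sup_{k>\sqrt n}e_k\Big)\sum_{k\le n}V_k^s=o_P(n).
$$

Since $u_k-P_ku_k=\varphi_k-P_k^m\varphi_k$, we obtain
$$
\frac1n\sum_{k=1}^n\varphi_k(X_k)
=\frac1n\sum_{k=1}^n\pi(\varphi_k)
+\frac1n\sum_{k=1}^n\big(P_k^m\varphi_k(X_k)-\pi(\varphi_k)\big)+o_P(1).
$$
The first average on the right tends to $\pi(\varphi)$ almost surely, because $\pi(V^s)<\infty$. For the second, apply (2) with $a=s$ and $t=(1-\alpha-s)/\alpha>0$, and then (5). Its $L^1$ norm is at most $Cm^{-t}$, with $C$ independent of $m$ and $n$. Let $n\to\infty$ and then $m\to\infty$. ∎

### 2.3 The martingale approximation

Define
$$
h_k=\sum_{j=0}^{N_k}P_k^jf,\qquad N_k=\lfloor\sqrt k\rfloor .
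$$
By (2),
$$
|P_k^jf|_r\le C(j+1)^{-\kappa},\qquad |P_k^jf|_p\le C(j+1)^{-\delta}.\tag{8}
$$
For each fixed $j$, the sequence $(P_k^jf)_k$ is $r$-convergent with limit $P_{\theta_\star}^jf$. The first bound in (8) is summable in $j$, so $(h_k)$ is $r$-convergent with limit $g_{\theta_\star}$. By the second bound, the sequence
$$
h_k-P_kh_k=f-P_k^{N_k+1}f\tag{9}
$$
is $p$-convergent with limit $f$.

From now on, $Y_k,U_k,H_k,R_k$ are the variables attached to $u_k=h_k$. Since $2r<1$, (5) shows that the maximum of each over $k\le n$, in absolute value, has $L^2$ norm $O(n^r)$.

**Lemma 4.** *We have $\sum_{k=1}^n|R_k|=o_P(\sqrt n)$ and $\sum_{k=1}^nf(X_k)=\sum_{k=1}^nH_k+o_P(\sqrt n)$.*

*Proof.* Telescoping $P_k^j-P_{k-1}^j$ gives
$$
h_k-h_{k-1}=\sum_{\substack{i,j\ge0\\ i+j<N_k}}P_k^i(P_k-P_{k-1})P_{k-1}^jf
\;+\;\mathbf 1_{\{k\text{ is a square}\}}P_{k-1}^{N_k}f .
$$
Put $d_k=D_p(\theta_k,\theta_{k-1})$. The function $(P_k-P_{k-1})P_{k-1}^jf$ has $\pi$-mean zero, and by (8) its $|\cdot|_p$-norm is at most $Cd_k(j+1)^{-\delta}$. Since $p+\alpha\kappa\le s<1-\alpha$, (2) bounds the $(i,j)$ term in absolute value by
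$$
Cd_k(i+1)^{-\kappa}(j+1)^{-\delta}V^{p+\alpha\kappa}.
$$
Sum over $i\ge0$ and $j<N_k$, and use (8) for the extra terms at squares:
$$
\sum_{k=1}^n|R_k|\le C\sum_{k=1}^nk^{(1-\delta)/2}d_kV_k^{p+\alpha\kappa}
+C\Big(\sum_{j\ge1}j^{-\kappa}\Big)\max_{k\le n}V_k^r .
$$
The first term is $o(\sqrt n)$ almost surely, by (D) and Kronecker's lemma. The second is $O_P(n^r)$. This proves the first claim.

For the second claim, insert (9) into (7). We have $U_0-U_n=O_P(n^r)$. By (8), and (5) applied on dyadic blocks of indices,
$$
\mathbb E\sum_{k=1}^n|P_k^{N_k+1}f(X_k)|
\le C\sum_{k=1}^nk^{-\kappa/2}\,\mathbb EV_k^{1-\alpha}
\le Cn^{1-\kappa/2}=o(\sqrt n).\qquad∎
$$

### 2.4 The quadratic variation

**Lemma 5.** *We have $n^{-1}\sum_{k=1}^nH_k^2\to\sigma^2(\theta_\star)$ in probability.*

*Proof.* Put
$$
Q_j=\sum_{k=1}^jH_k^2,\qquad W_j=\sum_{k=1}^jU_{k-1}H_k,\qquad
\varphi_k=(h_k-P_kh_k)(h_k+P_kh_k).
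$$
The first factor of $\varphi_k$ is $p$-convergent with limit $f$. The second is $r$-convergent with limit $2g_{\theta_\star}-f$. So $(\varphi_k)$ is $s$-convergent, and Lemma 3 gives $n^{-1}\sum_{k=1}^n\varphi_k(X_k)\to\sigma^2(\theta_\star)$ in probability.

Now square (6) and sum. Since $Y_k^2-U_k^2=\varphi_k(X_k)$,
$$
Q_j+2W_j=\sum_{k=1}^j\varphi_k(X_k)+\Big[U_j^2-U_0^2-\sum_{k=1}^jR_k(2Y_k-R_k)\Big].\tag{10}
$$
By Lemma 4, the bracket is $O_P(n^{2r})+O_P(n^r)\,o_P(\sqrt n)=o_P(n)$, uniformly in $j\le n$. It therefore suffices to show that $W_n=o_P(n)$. Since $|\varphi_k|\le CV^s$, (10) and (5) also give
$$
\max_{j\le n}|Q_j+2W_j|=O_P(n).\tag{11}
$$

Fix $0<\varepsilon<\frac12-r$ and define the stopping time
$$
T=n\wedge\inf\{j\ge0:\ Q_j>n^{1+\varepsilon}\ \text{ or }\ |U_j|>n^{1/2-\varepsilon}\}.
$$
For $1\le k\le T$ we have $U_{k-1}^2\le n^{1-2\varepsilon}$. Also $Q_T\le n^{1+\varepsilon}+\max_{k\le n}H_k^2$. Orthogonality of martingale increments gives
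$$
\mathbb EW_T^2=\mathbb E\sum_{k=1}^TU_{k-1}^2H_k^2
\le n^{1-2\varepsilon}\big(n^{1+\varepsilon}+Cn^{2r}\big)=o(n^2).
$$
Thus $W_T=o_P(n)$, and (11) yields $Q_T=O_P(n)$. We also know that $U_T=O_P(n^r)$. Hence
$$
\mathbb P(T<n)\le\mathbb P(Q_T>n^{1+\varepsilon})+\mathbb P(|U_T|>n^{1/2-\varepsilon})\to0 .
$$
So $W_n=W_T$ with probability tending to one, and $W_n=o_P(n)$. ∎

**Conclusion in the uniform case.** Lemma 5 shows that $\sigma^2(\theta_\star)\ge0$ almost surely. Together with $\mathbb E\max_{k\le n}H_k^2\le Cn^{2r}=o(n)$, it verifies the hypotheses of the martingale central limit theorem. Lemma 4 then gives (3).

## 3. Localization

**Proof of Theorem 1.** Choose nonempty compact sets $L_1\subset L_2\subset\cdots\subset\Theta$ whose interiors cover $\Theta$. By (C) and (M), the countably many events
$$
\Omega_{m,l}=\{V(X_m)\le l\}\cap\bigcap_{k\ge m}\big(G_k\cap\{\theta_k\in L_l\}\big)
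$$
cover $\Omega$ up to a null set. Split $A$ into countably many disjoint pieces, each contained in one of these events. By dominated convergence, it suffices to treat $A\subset\Omega_{m,l}$ for a fixed pair with $\mathbb P(\Omega_{m,l})>0$.

Condition on the event $\{V(X_m)\le l\}\in\mathcal F_m$. This does not affect the transitions from time $m$ on. Let $\tau$ be the first $k\ge m$ at which $G_k$ fails or $\theta_k\notin L_l$, and fix $\theta^\circ\in L_l$. On an extension of the probability space, define $(X_k',\theta_k')_{k\ge m}$ as follows.

- For $k<\tau$, let $(X_k',\theta_k')=(X_k,\theta_k)$.
- For $k\ge\tau$, let $\theta_k'=\theta^\circ$, and let $X'$ run from $X_\tau'=X_\tau$ as a Markov chain with kernel $P_{\theta^\circ}$, using fresh randomness.

With respect to the filtration $\mathcal F_{k\wedge\tau}\vee\sigma(X_m',\dots,X_k')$, every step of $X'$ has conditional law $P_{\theta_k'}(X_k',\cdot)$. All $\theta_k'$ lie in $L_l$, and $V(X_m')\le l$.

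The shifted process $(X_{m+k}',\theta_{m+k}')_{k\ge0}$ also satisfies (C) and (D). On $\{\tau<\infty\}$ its parameter is eventually constant, and each term of (D) is finite by (1). On $\{\tau=\infty\}$ it inherits both conditions from the original process, since the shift changes the weights in (D) by a bounded factor.

Section 2 therefore applies to this process. On $\Omega_{m,l}$ it coincides with the original process from time $m$ on, and its limiting parameter is $\theta_\star$. The first $m$ summands do not affect the limit in (3). Hence $\sigma^2(\theta_\star)\ge0$ almost surely on $\Omega_{m,l}$, and (3) holds for $A$. ∎

**Proof of Corollary 2.** Condition (M) holds with $G_k=\{k\notin\{T_0,T_1,\dots\}\}$, because there are finitely many restarts. It remains to check (D).

On $\{T_l<\infty\}$, conditionally on $\mathcal F_{T_l}$, run $l$ has the law of the chain in (4), started at $\Pi(X_{T_l},\theta_{T_l})\in\mathsf X_0\times\Theta_0$ and stopped at $\tau_l$. Take $a=\beta+\alpha\delta$ in (4). Then, almost surely on $\{T_l<\infty=T_{l+1}\}$,
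$$
\sum_{k\ge2}k^{-1+\rho(2-\delta)}
D_{\beta+\alpha\delta}(\theta_{T_l+k},\theta_{T_l+k-1})\,
V(X_{T_l+k})^{2\beta+\alpha(\kappa+\delta)}<\infty .
$$
Since $\rho>1/2$,
$$
k^{-1+\rho(2-\delta)}\ge k^{-\delta/2}\ge(T_l+k)^{-\delta/2}.
$$
As $V\ge1$, the series above dominates a tail of the series in (D). The finitely many remaining terms are finite by (1). Almost every path has a last run, so (D) holds and Theorem 1 applies. ∎

## References

[AF] Y. F. Atchadé and G. Fort, *Limit theorems for some adaptive MCMC algorithms with subgeometric kernels: Part II*, Bernoulli 18 (2012), 975–1001. Statements, numbering and comparisons here refer to the 2009 preprint, arXiv:0911.0221.

[AM] C. Andrieu and É. Moulines, *On the ergodicity properties of some adaptive MCMC algorithms*, Ann. Appl. Probab. 16 (2006), 1462–1505.

[AMP] C. Andrieu, É. Moulines and P. Priouret, *Stability of stochastic approximation under verifiable conditions*, SIAM J. Control Optim. 44 (2005), 283–312.

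[BE] B. von Bahr and C.-G. Esseen, *Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$*, Ann. Math. Statist. 36 (1965), 299–303.

[BRZ] A. Brown, J. S. Rosenthal and Q. Zhou, *Markov chain CLTs: resolving open problems*, arXiv:2609.07819.

[CLR] C. Chimisov, K. Łatuszyński and G. O. Roberts, *Air Markov chain Monte Carlo*, arXiv:1801.09309.

[FMPV] G. Fort, É. Moulines, P. Priouret and P. Vandekerkhove, *A central limit theorem for adaptive and interacting Markov chains*, Bernoulli 20 (2014); arXiv:1107.2574.

[HH] P. Hall and C. C. Heyde, *Martingale Limit Theory and Its Application*, Academic Press, 1980.

[LV] P. Laitinen and M. Vihola, *An invitation to adaptive Markov chain Monte Carlo convergence theory*, arXiv:2408.14903.

[MW] M. Maxwell and M. Woodroofe, *Central limit theorems for additive functionals of Markov chains*, Ann. Probab. 28 (2000), 713–724.

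[SV] E. Saksman and M. Vihola, *On the ergodicity of the adaptive Metropolis algorithm on unbounded domains*, Ann. Appl. Probab. 20 (2010); arXiv:0806.2933.
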